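# Torsion points of formal groups by comparison of norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iovita, Morrow and Zaharescu proved that a nonzero $p$-torsion point of a strict formal group generates a tamely ramified field, and that its coordinates generate the ring of integers of that field. We prove this in three short steps, working in the given coordinates. We also give an elementary proof of the other theorem of their paper, on differentials of torsion points, in a sharp form that holds for every commutative formal group over the same base.

## 1. Introduction

Let $p$ be any prime. Let $K$ be the completion of the maximal unramified extension of $\mathbb Q_p$, with ring of integers $W$ and residue field $k=\overline{\mathbb F}_p$. Let $\mathcal O$ be the ring of integers of $\overline K$ and $\mathfrak m$ its maximal ideal, so that $\mathcal O/\mathfrak m=k$. Normalize the valuation by $v(p)=1$ and put $|x|=p^{-v(x)}$. For a vector, put $\|x\|=\max_i|x_i|$.

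A *formal group* $\mathscr F$ means a commutative formal group law $X\oplus Y$ of dimension $g$ over $W$. Its group of points is $(\mathfrak m^g,\oplus)$, and $\mathscr F[p]$ is the subgroup of points killed by $p$. We write
$$f=(f_1,\dots,f_g)=[p](X)=pX+(\text{terms of degree}\ge 2).$$

Following [IMZ, Definition 4.1], $\mathscr F$ is **strict** if the lowest-degree nonzero homogeneous parts $G_1,\dots,G_g$ of $f_1,\dots,f_g \bmod p$ all have the same degree $q$ and have no common zero in $k^g$ other than $0$.

The main theorem of [IMZ] (Theorem 4.4 there), with the field made explicit, is as follows.

**Theorem 1.** *Let $\mathscr F$ be strict, and choose $\pi\in\overline K$ with $\pi^{q-1}=p$. For every nonzero $P=(x_1,\dots,x_g)\in\mathscr F[p]$,*
$$K(P)=K(\pi)\qquad\text{and}\qquad \mathcal O_{K(P)}=W[x_1,\dots,x_g].$$
*The extensions $K(P)/K$ and $K(\mathscr F[p])/K$ are tamely ramified.*

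Let $d:\mathcal O\to\Omega^1_{\mathcal O/W}$ be the universal derivation and put $\mathcal O^{(1)}=\ker d$. The other theorem of [IMZ] (Theorem 3.5 there) concerns the formal group of an abelian variety with good reduction over a finite unramified extension of $\mathbb Q_p$, with $p>2$. It says that, for some unspecified $n_0$, no point of exact order $p^n$ with $n\ge n_0$ has all its coordinates in $\mathcal O^{(1)}$. We prove a stronger statement.

**Theorem 2.** *Let $\mathscr F$ be any formal group, and let $P=(x_1,\dots,x_g)$ be a point of exact order $p^n$, $n\ge1$. If $\lambda\in\mathcal O$ satisfies $\lambda\,dx_i=0$ for all $i$, then*
$$v(\lambda)\ \ge\ n-\frac1{p-1}.$$

Taking $\lambda=1$ gives [IMZ, Theorem 3.5] with $n_0=1$ for every odd $p$. It also extends that theorem to $p=2$, with $n_0=2$.

### Previous work

In dimension one, Serre [Se1, §1] proved tameness by computing the valuations of the $p$-torsion points and embedding these points in a space on which wild inertia acts trivially.

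Arias-de-Reyna [A, Theorem 3.3] extended this argument to any dimension, under the hypothesis that all nonzero $p$-torsion points have the same norm. She verified the hypothesis for certain symmetric two-dimensional laws [A, Theorem 4.15]. Her criterion gives tameness, but makes no assertion about rings of integers.

The only earlier proof of the whole of Theorem 1 that I know is in [IMZ, §4]. It first constructs coordinates, depending on $P$, each of which generates $K(P)$ and has prescribed distances to all its conjugates. It then checks that strictness is preserved, computes the valuations and the distances, and applies Krasner's lemma twice. This identifies $K(P)$ with the field of a root of $p+uZ^{q-1}$, where $u$ is a unit.

The existence of $n_0$ is deduced in [IMZ, §§2–3] from the injectivity of the Fontaine integral on the Tate module of the formal group [IMZ2], together with results of Wintenberger and Colmez. That injectivity also follows from the theory of crystalline representations; see the introduction of [HMW]. The value $n_0=1$ is obtained in [IMZ] only for strict groups.

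### What is new

For Theorem 1, the contribution is the proof. We keep the underlying idea of Serre and Arias-de-Reyna, that a sufficiently small torsion point $\sigma P\ominus P$ must vanish. Two observations make it yield the full theorem.

* The valuation computation of [IMZ] can be done on the whole vector $P$ at once, with no change of coordinates.
* One should let $\sigma$ range over $\operatorname{Gal}(\overline K/K(\pi))$ rather than over wild inertia. This gives the field, its ring of integers and tameness together.

The proof needs no generic linear combinations, Krasner's lemma, Hensel lifting or ramification groups.

Theorem 2 removes the hypotheses of strictness and of coming from an abelian variety, and its bound is attained for every $p$ and $n$. I do not know an earlier statement of it. Its proof uses only power series and no $p$-adic Hodge theory. Neither proof uses any result of [IMZ], [IMZ2] or [A].

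## 2. Two standard facts

Every finite extension $L/K$ is totally ramified, because $k$ is algebraically closed. We use the usual description of such extensions [Se2, Chapter I, §6]. A root of an Eisenstein polynomial is a uniformizer of the field it generates. Conversely, every uniformizer $\varpi$ of $L$ has an Eisenstein minimal polynomial, and $\mathcal O_L=W[\varpi]$.

The second fact is also classical, and we include its proof.

**Lemma.** *For any formal group, the Jacobian matrix $f'$ is divisible by $p$. Hence every monomial occurring in $f$ with a unit coefficient has degree divisible by $p$.*

*Proof.* Let $M(X)$ be the Jacobian matrix of $X\oplus Y$ with respect to $Y$, at $Y=0$. It is invertible over $W[[X]]$, since $M(0)=I$. Differentiating $f(X\oplus Y)=f(X)\oplus f(Y)$ at $Y=0$ gives $f'(X)M(X)=p\,M(f(X))$. Thus $f'\equiv0\pmod p$, so all exponents of a monomial with unit coefficient are divisible by $p$. ∎

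## 3. Proof of Theorem 1

**Step 1: every nonzero $P\in\mathscr F[p]$ has norm $|\pi|$.** By strictness we can write, over $W$,
$$f(X)=p\,\bigl(X+\text{terms of degree}\ge2\bigr)+\bigl(F(X)+\text{terms of degree}>q\bigr),\tag{1}$$
where $F$ is homogeneous of degree $q$ and reduces to $G=(G_1,\dots,G_g)$. Choose $i$ with $|x_i|=\|P\|$. The vector $P/x_i\in\mathcal O^g$ has nonzero reduction, so this reduction is not a zero of $G$. Hence $\|F(P/x_i)\|=1$, that is, $\|F(P)\|=\|P\|^q$.

Since $0<\|P\|<1$, the two summands of (1) at $X=P$ have norms $|p|\,\|P\|$ and $\|P\|^q$. Their sum is zero, so these norms are equal. Therefore $\|P\|=|\pi|$.

**Step 2: $P$ is defined over $K(\pi)$.** Let $\sigma\in\operatorname{Gal}(\overline K/K(\pi))$. The vector $P/\pi$ is integral and $\sigma$ acts trivially on $\mathcal O/\mathfrak m=k$, so
$$\sigma P-P=\pi\bigl(\sigma(P/\pi)-P/\pi\bigr)\in\pi\,\mathfrak m^g .$$
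Subtraction in $\mathscr F$ has the form $X\ominus Y=X-Y+(\text{terms of degree}\ge2)$, so $\sigma P\ominus P\equiv\sigma P-P\pmod{\pi^2}$. Thus $\sigma P\ominus P$ is a point of $\mathscr F[p]$ of norm less than $|\pi|$. By Step 1 it is zero. Hence $\sigma P=P$ for all such $\sigma$, and $K(P)\subseteq K(\pi)$.

**Step 3: conclusion.** The polynomial $T^{q-1}-p$ is Eisenstein, and $p\mid q$ by the Lemma. So $K(\pi)/K$ is tamely ramified, with uniformizer $\pi$. By Step 2 it contains $K(\mathscr F[p])$, which is therefore tamely ramified too.

The coordinate $x_i$ lies in $K(\pi)$ and satisfies $|x_i|=|\pi|$, so it is another uniformizer. Hence
$$\mathcal O_{K(\pi)}=W[x_i]\subseteq W[x_1,\dots,x_g]\subseteq\mathcal O_{K(P)}\subseteq\mathcal O_{K(\pi)}.$$
All these rings are equal, and so $K(P)=K(\pi)$. ∎

## 4. Proof of Theorem 2

This section is independent of Section 3. Put $\rho=|p|^{1/(p-1)}$, so that $|p|\le\rho<1$. We must show that $|\lambda|\,\rho\le|p|^n$.

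**Step 1: a norm identity.** By the Lemma we can write, over $W$,
$$f(X)=p\,(X+\text{terms of degree}\ge2)+(\text{terms of degree}\ge p).$$
If $0<\|y\|<\rho$, then both $|p|\,\|y\|^2$ and $\|y\|^p$ are smaller than $|p|\,\|y\|$. Hence
$$\|f(y)\|=|p|\,\|y\|\qquad\text{whenever }\|y\|<\rho.\tag{2}$$
In particular, a point of exact order $p$ has norm at least $\rho$.

For a power series $y=\sum_j y_jt^j$ with coefficients in $W$ or $W^g$, and for $0\le s<1$, put
$$\|y\|_s=\max_j\|y_j\|\,s^j .$$
This is ultrametric and submultiplicative in $y$, and continuous and nondecreasing in $s$. The argument for (2) therefore applies unchanged to $y\in tW[[t]]^g$, with $\|\cdot\|_s$ in place of $\|\cdot\|$.

**Step 2: lifting $P$ to a power series.** Kähler differentials commute with filtered direct limits. So there is a finite extension $L/K$, containing $\lambda$ and all $x_i$, such that the relations $\lambda\,dx_i=0$ hold in $\Omega^1_{\mathcal O_L/W}$.

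Let $\varpi$ be a uniformizer of $L$, with minimal polynomial $E$. Since $\mathcal O_L=W[t]/(E)$, the module $\Omega^1_{\mathcal O_L/W}$ is generated by $d\varpi$, whose annihilator is $(E'(\varpi))$. Each $x_i$ lies in $\varpi W[\varpi]$, so $P=b(\varpi)$ for some $b\in tW[t]^g$. The hypothesis becomes
$$|\lambda|\,\|b'(\varpi)\|\le|E'(\varpi)|.\tag{3}$$

Divide each coordinate of $[p^n](b(t))$ by $E$, using Weierstrass division. The remainders are polynomials of degree less than $\deg E$ that vanish at $\varpi$, so they are zero. Thus
$$[p^n](b(t))=E(t)\,h(t),\qquad h\in W[[t]]^g .$$
Setting $t=0$ shows that $h(0)=0$. Differentiating at $t=\varpi$ gives
$$E'(\varpi)\,h(\varpi)=[p^n]'(P)\,b'(\varpi).$$
The matrix $[p^n]'$ is divisible by $p^n$, by the Lemma and the chain rule. Since $E'(\varpi)\ne0$, inequality (3) yields
$$|\lambda|\,\|h(\varpi)\|\le|p|^n .\tag{4}$$

**Step 3: $\|h(\varpi)\|\ge\rho$.** Put $r=|\varpi|$ and $a(t)=[p^{n-1}](b(t))$, so that $f(a)=Eh$. We have $\|a\|_0=0$. Also $\|a\|_r\ge\|a(\varpi)\|\ge\rho$, because $a(\varpi)$ has exact order $p$.

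Let $0<c<\rho$. By continuity there is $s\in(0,r)$ with $\|a\|_s=c$. Since $E$ is Eisenstein and $r^{\deg E}=|p|$, we have $\|E\|_s\le|p|$. Now (2) gives
$$|p|\,c=\|f(a)\|_s=\|Eh\|_s\le|p|\,\|h\|_r .$$
Letting $c\to\rho$, we obtain $\|h\|_r\ge\rho$.

So some coordinate $\sum_{j\ge1}w_j\varpi^j$ of $h(\varpi)$, where $w_j\in W$, contains a term of absolute value at least $\rho$. The terms with $p\mid w_j$ have absolute value at most $|p|\,r<\rho$. The remaining terms have the pairwise distinct absolute values $r^j$. The sum therefore has a unique largest term, and $\|h(\varpi)\|\ge\rho$.

Together with (4), this gives $|\lambda|\,\rho\le|p|^n$. ∎

**Sharpness.** Take the multiplicative formal group and $P=\zeta-1$, where $\zeta$ is a primitive $p^n$-th root of unity. If $\Phi$ is the $p^n$-th cyclotomic polynomial, then
$$\lambda=\Phi'(\zeta)=\frac{p^n\zeta^{-1}}{\zeta^{p^{n-1}}-1}$$
kills $d\zeta$ and has valuation exactly $n-\frac1{p-1}$.

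## References

[A] S. Arias-de-Reyna, *Formal groups, supersingular abelian varieties and tame ramification*, J. Algebra **334** (2011); arXiv:0910.1212.

[HMW] S. Howe, J. S. Morrow and P. Wear, *The conjugate uniformization via 1-motives*, arXiv:2208.10551.

[IMZ] A. Iovita, J. S. Morrow and A. Zaharescu, *Ramification of $p$-power torsion points of formal groups*, arXiv:2205.04608.

[IMZ2] A. Iovita, J. S. Morrow and A. Zaharescu, *On $p$-adic uniformization of abelian varieties with good reduction*, with an appendix by Y. H. J. Lam and A. Petrov, Compositio Math. **158** (2022); arXiv:2107.09165.

[Se1] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. **15** (1972), 259–331.

[Se2] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
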